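\documentclass{PoS}
\usepackage{amsmath,amssymb}

\title{An exact bound on the long-range quark interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\ShortTitle{An exact bound on the long-range quark interaction}


\abstract{Infrared power counting in Landau gauge QCD admits a fixed point at which a singular quark-gluon vertex generates a $1/k^4$ interaction, and it has been argued that quark loops are what removes it. I derive a sum rule that decides this question without truncation. For any positive gauge-fixed measure and nonzero quark mass, it bounds the interaction, integrated over the momentum transfer, by the scalar dressing function of the quark. This excludes both the singular vertex and a $1/k^4$ four-quark vertex, in quenched as well as dynamical QCD. Moreover, the vertex has no stronger power singularity when all momenta vanish than when only the gluon is soft. A single one of the proposed scaling fixed points for massive quarks survives. The results are proved in infinite volume at every lattice spacing, and the exclusion extends to the continuum under explicit assumptions on the approach to the limit. The bound on the infrared exponent is optimal under the hypotheses used.}

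\begin{document}

The gauge sector of Landau gauge QCD is by now known in considerable detail. Its Dyson-Schwinger equations (DSEs) give an infrared (IR) gluon propagator $D\sim(k^2)^{\delta_{gl}-1}$, with $\delta_{gl}=2\kappa\approx1.19$ for the scaling solution and $\delta_{gl}=1$ for the decoupling solutions \cite{AS,FMP}. In the quark sector the same equations describe chiral symmetry breaking through a large but finite scalar dressing function $B(p)$ \cite{FA}. I will show that this function also limits the long-range interaction between quarks.

A linear potential corresponds to an interaction $\sim1/k^4$ at small momentum transfer. Since the gluon propagator does not supply it, Alkofer, Fischer, Llanes-Estrada and Schwenzer proposed that the quark-gluon vertex does \cite{AFLS}. This vertex has two IR exponents in powers of $k^2$, namely $\delta^{gl}_{qg}$ when only the gluon is soft and $\delta^u_{qg}$ when all momenta vanish uniformly. In their quenched solution both equal $-\frac12-\kappa$, and the four-quark vertex behaves as $1/k^4$. Schwenzer then found by power counting that quark loops enforce $\delta^{gl}_{qg}=0$ but still allow $\delta^u_{qg}=-\frac12-\kappa$. He attributed the linear and the screened part of the heavy quark potential to the static and the dynamical fixed point, respectively \cite{S1,S2}.

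Later work has pointed in both directions. Alkofer and Mitter found that a $1/k^4$ four-point vertex with a particular color structure is compatible with the DSEs \cite{AM}. Zwanziger obtained a spin-dependent exchange of the same degree from the Gribov horizon, subject to an undetermined coupling \cite{Z09}. In contrast, Wieland and Alkofer recently solved a truncated quenched system in the chiral limit and found an IR finite vertex even for scaling input \cite{WA}. None of these studies decides whether the singular solution exists in the full theory.

Here I show that it does not if the measure is positive and the quark mass is nonzero. The absence of the confining singularity in dynamical QCD, inferred in \cite{S1,S2}, thereby becomes a theorem. It also extends to the quenched and static cases, contrary to \cite{AFLS,S1,S2}. Combining a positive measure with bounds on the propagator in a fixed gauge field is the method of Weingarten and of Vafa and Witten \cite{WVW}, and it was applied to the gauge-fixed quark propagator in \cite{LT}. The new step is to resolve the fluctuations of this propagator in the momentum transfer, which turns positivity into a statement on vertices.

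Consider an infinite lattice, with spacing $a=1$ for now. There are two hypotheses.
\begin{itemize}
\item[(A)] The average $\langle\cdot\rangle$ is taken with a probability measure on the $SU(N)$ link fields that is invariant under translations and global color rotations.
\item[(B)] The valence quark propagator in a given field is $G=(\mathcal D+m)^{-1}$ with $m>0$. The operator $\mathcal D$ is covariant under these symmetries, has finite range and uniformly bounded matrix elements, and obeys $\mathcal D+\mathcal D^\dagger\ge0$.
\end{itemize}
After averaging over the symmetries, (A) holds for any Landau gauge that selects Gribov copies or weights them positively, either quenched or with a non-negative sea quark determinant. This includes the integral over the first Gribov region on which the scaling solution has been based \cite{Z01}. Hypothesis (B) holds for the anti-Hermitian naive operator, which is equivalent to the staggered one, and for the Wilson operator with positive bare mass. It also holds for static quarks \cite{EH}, where $1-\mathcal D$ is unitary and $m$ is a residual mass.

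Let $\int_k$ denote $\int d^4k/(2\pi)^4$ over the Brillouin zone, and normalize traces to $\mathrm{tr}\,1=1$. For a covariant operator $O$ set $O_p(x)=\sum_yO(x,y)e^{ip(y-x)}$ and $O_p=O_p(0)$. The full quark propagator is $S(p)=\langle G_p\rangle$, and $B(p)=\mathrm{Re}\,\mathrm{tr}\,S^{-1}(p)$. The gluon propagator and the proper vertex $\Gamma_\mu=\Gamma_\mu(p+k,p)$ have their usual definitions,
\begin{align}
\langle A^a_\mu(x)A^b_\nu(0)\rangle&=\delta^{ab}\int_ke^{ikx}D_{\mu\nu}(k)\,,\nonumber\\
\langle G_p(x)A^b_\nu(0)\rangle&=-igT^b\int_ke^{ikx}\,S(p+k)\,\Gamma_\mu\,S(p)\,D_{\mu\nu}(k)\,.\label{def}
\end{align}
If $D$ has a singular part, $D\,d^4k$ is to be read as a measure. The basic result is the following.

\medskip\noindent
{\bf (I)} {\em Under (A) and (B), for every real $p$,}
\begin{equation}
\int_kI(k,p)+R(p)\le\frac{B(p)}m-1\,,\qquad
I=g^2C_FD_{\mu\nu}(k)\,\mathrm{tr}\big[\Gamma_\nu^\dagger\,S^\dagger(p+k)S(p+k)\,\Gamma_\mu\big]\,.\label{sum}
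\end{equation}
{\em Both $I$ and the four-quark term $R$, defined below, are non-negative. Equality holds if $\mathcal D$ is anti-Hermitian.}
\medskip

To prove this, note first that (B) gives $\|G\|\le1/m$ in the operator norm. The Combes-Thomas argument \cite{CT} turns this into exponential decay. For $w(x)=\min(|x-y|,w_0)$ and a small $b>0$, independent of $w_0$ and of the field, one has $\|e^{bw}\mathcal De^{-bw}-\mathcal D\|\le m/2$. Hence $\|e^{bw}Ge^{-bw}\|\le2/m$, and $w_0\to\infty$ yields
\begin{equation}
\|G(x,y)\|\le(2/m)\,e^{-b|x-y|}\,.\label{ct}
\end{equation}
Thus $G_p$ is analytic for $|\mathrm{Im}\,p|<b$, and it is uniformly bounded for $|\mathrm{Im}\,p|\le b/2$.

For any covariant $O$ with such a decay, a shift of all positions by $-y'$ gives
\begin{equation}
\langle O_p^\dagger O_p\rangle=\sum_{y,y'}\langle O(0,y')^\dagger O(0,y)\rangle\,e^{ip(y-y')}=\langle(O^\dagger O)_p\rangle\,.\label{par}
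\end{equation}
Furthermore $O\ge0$ implies $\langle O_p\rangle\ge0$, since $\langle O\rangle$ is then a positive convolution operator with continuous symbol $\langle O_p\rangle$. Now $G+G^\dagger=G^\dagger(\mathcal D+\mathcal D^\dagger+2m)G\ge2mG^\dagger G$, and $G^\dagger G\ge(m+d)^{-2}$ with $d=\sup\|\mathcal D\|$. Therefore
\begin{equation}
(m+d)^{-2}\le\langle G_p^\dagger G_p\rangle\le\frac{S(p)+S^\dagger(p)}{2m}\,.\label{ward}
\end{equation}
In particular both $S$ and $S^{-1}$ are bounded. Introduce the relative fluctuation $X_p=G_pS^{-1}(p)-1$, which has mean zero, and the norm $\|X\|_2^2=\langle\mathrm{tr}\,X^\dagger X\rangle$. Multiplying (\ref{ward}) by $(S^{-1})^\dagger$ from the left and by $S^{-1}$ from the right gives
\begin{equation}
\|X_p\|_2^2\le B(p)/m-1\,,\label{var}
\end{equation}
with equality for anti-Hermitian $\mathcal D$.

It remains to identify the vertex within $X_p$. By (A) the square-integrable functions of the links form a Hilbert space on which translations act unitarily. The spectral theorem gives $X(x)=\int e^{ikx}E(dk)X$, where the projectors $E(\Omega)$ of disjoint momentum regions are orthogonal. Let $\Pi$ be the orthogonal projector on the closed linear span of the $A^a_\mu(x)$. It commutes with $E$ and with complex conjugation, and $\Pi1=0$ because $\langle A\rangle=0$. On matrices all projectors act entry by entry.

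The map $\sum_xc^a_\mu(x)A^a_\mu(x)\mapsto f^a_\mu(k)=\sum_xc^a_\mu(x)e^{ikx}$ identifies the range of $\Pi$ isometrically with the functions of finite squared norm $\int_kf^a_\mu\bar f^a_\nu D_{\mu\nu}$. Under this map $E(\Omega)$ restricts $f$ to $\Omega$. The function that represents $\Pi X_p$ obeys $\langle X_p(x)A^b_\nu(0)\rangle=\int_ke^{ikx}f^b_\mu D_{\mu\nu}$. By (\ref{def}) it equals $-igT^bS(p+k)\Gamma_\mu$, up to null vectors of $D$ which do not contribute to the norm. Thus
\begin{equation}
\|E(\Omega)\Pi X_p\|_2^2=\int_{k\in\Omega}I(k,p)\,.\label{bes}
\end{equation}
Set $Y_p=(1-\Pi)X_p$ and $R(p)=\|Y_p\|_2^2$. Then $\|X_p\|_2^2=\int_kI+R$, and (\ref{var}) proves (I).

For naive quarks (\ref{var}) is the axial Ward identity at zero total momentum, cf.\ \cite{MRT}, and (\ref{sum}) decomposes it into non-negative parts. As a check, take $\Gamma_\mu=\gamma_\mu$ and a transverse propagator $D(k)$. At order $g^2$, and in continuum notation, both sides then reduce to $3g^2C_F\int_kD(k)/((p+k)^2+m^2)$. Reflection positivity, which fails in Landau gauge, has not been used.

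The same decomposition controls the four-quark vertex. For two distinct flavors of equal mass, $\langle X_p(x)\otimes X_q(0)\rangle$ is the connected four-quark function with the incoming legs $p,q$ amputated, and $x$ is conjugate to the momentum transfer. Mixed terms between $\Pi X$ and $Y$ vanish. By the form of $f$ found above, $\langle\Pi X_p(x)\otimes\Pi X_q(0)\rangle$ is the fully dressed one-gluon exchange. The remainder defines the proper vertex $\Gamma_4$,
\begin{equation}
\langle Y_p(x)\otimes Y_q(0)\rangle=\int_ke^{ikx}\,W(k)\,,\qquad W=\big[S(p+k)\otimes S(q-k)\big]\,\Gamma_4(p,q;k)\,.
\end{equation}
I measure the two interactions by their strength in an octave $\Omega_\epsilon=\{\epsilon\le|k|<2\epsilon\}$,
\begin{equation}
J_3(\epsilon;p)=\int_{k\in\Omega_\epsilon}I\,,\qquad J_4(\epsilon;p,q)=\max\int_{k\in\Omega_\epsilon}|W_{\alpha\beta,\gamma\delta}|\,.
\end{equation}
The maximum runs over all color and Dirac components, and the last integral means the total variation if $W$ is a measure. A $1/k^4$ law has the same nonzero strength in every octave. This is ruled out by the second result.

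\medskip\noindent
{\bf (II)} {\em Assume (A) and (B). Let $\epsilon_j=2^{-j}$, $p_j=p+O(\epsilon_j)$ and $q_j=q+O(\epsilon_j)$, and set $J_j=J_3(\epsilon_j;p_j)+J_4(\epsilon_j;p_j,q_j)$. Then $\sum_{j\ge1}J_j<\infty$.}
\medskip

The choice $p_j=p$ is the soft-gluon limit, and $p_j\propto\epsilon_j$ is the uniform one. For the proof let $n_j(p)=\|E(\Omega_{\epsilon_j})X_p\|_2$. Eq.\ (\ref{bes}) gives $J_3\le n_j(p_j)^2$. Each component of $W\,d^4k/(2\pi)^4$ is a scalar product $(\bar Y_{q,\gamma\delta},E(dk)Y_{p,\alpha\beta})$. Apply the Cauchy-Schwarz inequality to each cell of a partition of $\Omega_\epsilon=-\Omega_\epsilon$ and then to the sum over cells. This gives $J_4\le4N\,n_j(p_j)\,n_j(q_j)$. At fixed $p$, orthogonality and (\ref{var}) yield $\sum_jn_j(p)^2\le B(p)/m$.

To replace $p_j$ by $p$, consider $O=e^{-ipx}Ge^{ipx}-e^{-ip'x}Ge^{ip'x}$, for which $O_0=G_p-G_{p'}$. The resolvent identity gives $\|O\|\le c_0|p-p'|/m^2$, with the dimensionless constant $c_0=\sum_z|z|\sup\|\mathcal D(0,z)\|$. The same bound follows for $\|S(p)-S(p')\|$ by averaging, and for $\|G_p-G_{p'}\|_2$ by (\ref{par}). If $s$ bounds $\|S^{-1}\|$ at the momenta involved, then
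\begin{equation}
\|X_p-X_{p'}\|_2\le L\,|p-p'|\,,\qquad L=c_0\,(s/m^2+s^2/m^3)\,.
\end{equation}
Hence $n_j(p_j)\le n_j(p)+L|p_j-p|$. Since $B\le s$, it follows for every $\ell\ge1$ that
\begin{equation}
\sum_{j\ge\ell}J_j\le C\,\big(s/m+L^2\,4^{-\ell}\big)\,,\label{oct}
\end{equation}
where $C$ depends only on $N$ and on the constants in $O(\epsilon_j)$. This proves (II).

The bound holds for each tensor component and, by the same proof, for the connected four-quark function. It therefore excludes the singularity assumed in \cite{AM}, and it requires the exchange of \cite{Z09} to vanish or cancel. Since only $k\ne0$ enters, subtracting a $\delta$-function at the origin does not evade it.

Now let the transverse vertex scale as $(k^2)^\delta$. The integrand $I$ is a sum of squares and $S$ is boundedly invertible, so different tensor structures cannot cancel. Thus
\begin{equation}
J_3\sim\epsilon^{2\Delta}\,,\qquad\Delta=1+\delta_{gl}+2\delta\,,
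\end{equation}
and (II) demands $\Delta>0$ in both kinematic limits. The fixed point $\delta_{gl}=2\kappa$, $\delta=-\frac12-\kappa$ has precisely $\Delta=0$. It would make the left side of (\ref{sum}) diverge logarithmically while the right side is finite.

In dynamical QCD, power counting suggested that a uniform singularity can persist without a soft-gluon singularity \cite{S2}. This is impossible even for exponents that (II) allows.

\medskip\noindent
{\bf (III)} {\em Assume (A) and (B), and let $\Delta,p_0>0$. Suppose that for each $r>0$ one has $J_3(\epsilon;p)\le C_r\,\epsilon^{2\Delta}$ for $r\le|p|\le p_0$ and $\epsilon<1$. Then for each $\Delta'<\Delta$ there is a $C'$ such that $J_3(\epsilon;p)\le C'\epsilon^{2\Delta'}$ for all $|p|\le p_0$ and $\epsilon<1$.}
\medskip

This is an instance of the classical two-constants argument. Fix $\rho=\frac12\min(b,p_0)$, $r<\rho/3$, a momentum $|p|\le r$ and a unit vector $e$. By (\ref{ct}) the function
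\begin{equation}
u(z)=\ln\|E(\Omega_\epsilon)\,\Pi\,G_{p+(2r+z)e}\|_2
\end{equation}
is subharmonic on the disc $|z|\le\rho$ and bounded above independently of $\epsilon$ and $p$. For real $z$ it differs from $\frac12\ln J_3$ by a bounded amount, because $S$ and $S^{-1}$ are bounded. On the segment $0\le z\le\rho$ the modulus of the quark momentum lies between $r$ and $p_0$. Hence, for some $c_r$, one has $u\le c_r+\Delta\ln\epsilon$ on the segment and $u\le c_r$ on the circle.

The function $h(z)=\sqrt2\,\mathrm{Re}\,(-z/\rho)^{1/4}$ is continuous and non-negative on the disc, harmonic off the segment, and at least $1$ on the circle. The maximum principle on the slit disc therefore gives $u\le c_r+(1-h)\Delta\ln\epsilon$. At $z=-2r$ the quark momentum is $p$ and $h=\sqrt2\,(2r/\rho)^{1/4}$. Choosing $r$ so small that $(1-h)\Delta\ge\Delta'$ proves the claim for $|p|\le r$, and the hypothesis covers the remaining momenta.

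For power laws that hold locally uniformly in the nonzero quark momentum, (II) and (III) combine to
\begin{equation}
\delta^u_{qg}\;\ge\;\delta^{gl}_{qg}\;>\;-\tfrac12\,(1+\delta_{gl})\,.\label{main}
\end{equation}
Table 1 compares this with the scaling fixed points of \cite{S2}. Within that classification only vanishing vertex exponents remain, with or without quark loops. Each argument in the proof is exact, so the conclusion cannot be changed by enlarging a truncation.

The right side of (\ref{sum}) grows as $a\to0$, since the bare mass vanishes. A $1/k^4$ law might therefore develop over a range of momenta that widens with the cutoff. Asymptotic freedom makes the growth too slow for this. Restore $a$, use units $\Lambda_{\rm QCD}=1$, and keep the form of $\mathcal D$, and thus $c_0$, fixed. The strengths $J_j$ need no renormalization factors, because neither $X_p$ nor $\Pi$ depends on the normalization of the fields.

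\medskip\noindent
{\bf (IV)} {\em Assume (A) and (B) along a sequence $a\to0$. Suppose that (i) $\|S^{-1}\|$ is bounded near $p$ and $q$ uniformly in $a$, (ii) $1/m=o(\ln(1/a))$, and (iii) $|J_j(a)-J_j^{\rm cont}|\le C_1a^\alpha\epsilon_j^{-\beta}$ for some $C_1,\alpha,\beta>0$. Then $\liminf_{j\to\infty}J_j^{\rm cont}=0$.}
\medskip

Indeed, take $\ell=\lceil t\log_2(1/a)\rceil$ with $0<t<\alpha/(2\beta)$. By (i) and (ii), $L$ grows at most like a power of $\ell$, so the right side of (\ref{oct}) is $o(\ell)$. By (iii), $J_j(a)-J_j^{\rm cont}\to0$ uniformly for $\ell\le j\le2\ell$. The mean of $J_j^{\rm cont}$ over these octaves therefore tends to zero, which proves (IV).

Thus the continuum theory has neither a $1/k^4$ four-quark vertex nor a quark-gluon vertex with $\Delta\le0$. Conditions (i)--(iii) are assumptions, but they express the standard picture of the continuum limit. The first says that the renormalized inverse propagator is finite, given that the quark field renormalization is finite in Landau gauge. For naive or staggered quarks and $N=3$, the renormalization group gives $m\propto(\ln(1/a))^{-12/(33-2N_f)}$, which satisfies (ii) for $N_f\le10$, including the quenched case. The third asks only for power-like cutoff effects \cite{Sym}, and it allows them to grow in the IR with an arbitrary power. For static quarks the linearly divergent self-energy spoils (i), so there I claim the result only at fixed $a$.

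The last inequality in (\ref{main}) cannot be improved from (A), (B) and the gauge condition alone.

\medskip\noindent
{\bf (V)} {\em For naive $SU(2)$ quarks, $m>0$ and $0<\Delta\le2\kappa$, there is a measure obeying (A), supported in the first Gribov region, with $\delta_{gl}=2\kappa$ and $J_3(\epsilon;p)\sim\epsilon^{2\Delta}$ for all small $p$.}
\medskip

To construct it, write $U_\mu=(1-\vec a_\mu^{\,2})^{1/2}+i\vec a_\mu\cdot\vec\sigma$ with $g\vec A_\mu=2\vec a_\mu$. Using backward differences, set $\vec a_1=\nabla_2\vec v$, $\vec a_2=-\nabla_1\vec v$ and $\vec a_3=\vec a_4=0$, where
\begin{equation}
\vec v(x)=\eta\,\mathcal R\,\Big(\cos(Kx+\theta_1),\;\cos((Q-K)x+\theta_2),\;|Q|^{2\kappa-\Delta}\cos(Qx+\theta_1+\theta_2)\Big)\,.
\end{equation}
Here $\eta$ is small and fixed, and the other parameters are independent random variables. The rotation $\mathcal R$ and the phases are uniform, $K$ is uniform in a small ball around $K_0=(0,\frac\pi2,0,0)$, and $Q$ has density $\propto|Q|^{2\Delta-4}$ on a small half ball with $Q_1>0$. Then (A) holds, the field is transverse, and $D_{\mu\mu}(k)\sim|k|^{4\kappa-4}(k_1^2+k_2^2)$ at small $k$.

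The Faddeev-Popov form is $\sum(1-\vec a_\mu^{\,2})^{1/2}|\vec\omega(x+\hat\mu)-\vec\omega(x)|^2$ plus a fixed multiple of $\sum\vec a_\mu\cdot(\vec\omega(x)\times\vec\omega(x+\hat\mu))$. Summation by parts turns the second sum into $\sum\vec v\cdot[(\vec\omega_3-\vec\omega_1)\times(\vec\omega_4-\vec\omega_2)]$, where $1,\dots,4$ label the successive corners of a plaquette in the $(1,2)$ plane. This is $O(\eta)$ times the first sum, so the form is non-negative for small $\eta$.

For small $\epsilon$, the range of $E(\Omega_\epsilon)\Pi$ is spanned by the functions $f(Q)\,\mathcal R^{a3}e^{\pm i(\theta_1+\theta_2)}$ with $f$ supported in $\Omega_\epsilon$. The event $Q\in\Omega_\epsilon$ has probability $\sim\epsilon^{2\Delta}$, and $G_p$ is bounded. Hence $J_3\sim\epsilon^{2\Delta}$ provided that the coefficient of $\sigma^3e^{i(\theta_1+\theta_2)}$ in $G_p$, at $\mathcal R=1$, stays close to a nonzero matrix. At $Q=0$ and $K=K_0$, the convergent expansion around the free propagator $S_0$ gives for this coefficient
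\begin{equation}
\tfrac i2\,\eta^2\cos^2\!p_1\;S_0(p)\,\gamma_1\big[S_0(p+K_0)-S_0(p-K_0)\big]\gamma_1\,S_0(p)+O(\eta^3)\,.
\end{equation}
At $p=0$ the square bracket equals $-2i\gamma_2/(1+m^2)\ne0$. By (\ref{ct}) and the resolvent identity, the coefficient is continuous in $p$, $Q$ and $K$. Taking the two balls small enough proves (V). This ensemble is neither isotropic nor ergodic, and it serves only to show that the bound is optimal under the stated hypotheses.

Finally, these results bear on the choice between scaling and decoupling. For a decoupling solution (\ref{main}) reads $\delta^{gl}_{qg}>-1$, so a massless pole $1/k^2$ in the quark-gluon vertex can only be longitudinally coupled. The scaling solution was favored in \cite{S1} because it seemed to encode the confining force in low-order Green's functions. That argument no longer applies, and neither does the derivation of the anomalous $\eta'$ mass from the singular vertex \cite{AFW}. There is no conflict with confinement itself, since a Wilson loop involves Green's functions of all orders, as noted in \cite{AM}. At strong coupling the quenched area law is a theorem \cite{OS} and (II) holds as well, so a linear static potential provably coexists with the absence of a $1/k^4$ vertex.

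I have not derived a replacement mechanism for confinement. The bounds do not cover a strictly vanishing current mass, signed sums over Gribov copies, on-shell quark momenta or two-particle irreducible kernels. They also permit a $1/k^4$ behavior over a finite range: by (\ref{sum}), a strength $J_3\ge c$ at fixed $p$ can last for at most $(B/m-1)/c$ octaves. What they exclude is that this behavior continues to $k=0$ as an IR fixed point.

\begin{table}[h]
\centering
\begin{tabular}{l|cc|cc}
 & \multicolumn{2}{c|}{power counting \cite{S2}} & \multicolumn{2}{c}{compatible with (\ref{main})}\\
 & $\delta^{gl}_{qg}$ & $\delta^u_{qg}$ & $\delta^{gl}_{qg}$ & $\delta^u_{qg}$\\ \hline
static & $-\frac12-\kappa$ or $0$ & -- & $0$ & --\\
quenched & $-\frac12-\kappa$ or $0$ & $-\frac12-\kappa$ or $0$ & $0$ & $0$\\
dynamical & $0$ & $-\frac12-\kappa$ or $0$ & $0$ & $0$
\end{tabular}
\caption{IR exponents of the quark-gluon vertex proposed for the scaling solution, and those among them that remain possible under (A) and (B).}
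\end{table}

\end{document}
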